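\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\err}{\mathrm{err}}

\title{Optimal Hardness of Learning Context-Free Grammars\\ and Approximating Their Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove three tight lower bounds for inferring context-free grammars of size $s$ over a binary alphabet:
\begin{enumerate}
\item Exact learning from membership and equivalence queries takes $2^{\Omega(s\log s)}$ queries, even if the learner may conjecture grammars of size $2^{\poly(s)}$. This holds unconditionally.
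\item Assuming the Randomised Exponential-Time Hypothesis (rETH), PAC-learning by grammars of size $2^{o(s\log s)}$ is impossible in time $2^{o(s\log s)}\cdot\poly(\ell,1/\epsilon)$, even with membership queries. Here $\ell$ is the length of the examples and $\epsilon$ is the error.
\item Assuming rETH, if a labelled sample is consistent with a grammar of size $s$, no polynomial-time algorithm is guaranteed to find a consistent grammar of size $2^{o(s\log s)}$. Finding one of size $\poly(s)$ is $\mathsf{NP}$-hard.
\end{enumerate}
In each case exhaustive search matches the exponent. The first result settles whether Angluin's polynomial-time learner for regular languages has a context-free counterpart. A negative answer was previously known under cryptographic assumptions.
\end{abstract}

\section{Introduction}

\paragraph{Learning from Queries}
A basic task in grammatical inference is to identify an unknown language with the help of a teacher. Angluin's \emph{minimally adequate teacher}~\cite{Ang87} answers two kinds of questions: whether a given word belongs to the language, and whether a conjectured description of the language is correct. If the conjecture is wrong, the teacher supplies a counterexample. Angluin showed that deterministic finite automata (DFAs) can be learned in this model in polynomial time. She also gave an algorithm for context-free grammars, but it needs a stronger teacher, who answers questions about the individual nonterminals of the target.

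Whether the ordinary teacher suffices for context-free grammars has been studied ever since. Efficient learners exist when the teacher reveals the shapes of parse trees~\cite{Sak90}, and for special classes of grammars (see, e.g.,~\cite{Bur94}). On the negative side, equivalence queries alone do not suffice~\cite{Ang90}. That bound holds for DFAs as well, so it says little about the full model. For the full model, Angluin and Kharitonov~\cite{AK95} showed that a polynomial-time learner would break RSA and related cryptosystems. As far as we know, no superpolynomial lower bound was known without an unproved assumption, and no known bound came close to the cost of trying all grammars.

\paragraph{Learning from Examples}
When only labelled examples are available, the natural approach is to look for a small consistent hypothesis. Gold~\cite{Gol78} showed that finding the smallest consistent DFA is $\mathsf{NP}$-hard. Pitt and Warmuth~\cite{PW93} showed that it is $\mathsf{NP}$-hard even to come within a polynomial of the optimum. Chalermsook, Laekhanukit and Nanongkai~\cite{CLN14} obtained a nearly linear gap in terms of the sample size, and deduced that properly PAC-learning DFAs is $\mathsf{NP}$-hard.

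The results of Pitt and Warmuth extend to nondeterministic automata, regular expressions and linear grammars, but stop short of general context-free grammars. For these, strong hardness follows from cryptographic assumptions~\cite{KV94,AK95}. We know of no earlier analogue of the Pitt--Warmuth theorem under a worst-case assumption.

In this paper we determine the cost of both kinds of inference for context-free grammars, up to a constant factor in the exponent.

\subsection{Our Results}

The size of a grammar is the total length of its productions. There are $2^{O(s\log s)}$ grammars of size $s$, so a learner can succeed by conjecturing all of them in turn. Our first result is that no learner does substantially better.

\begin{theorem}[Informal]\label{thm:intro-exact}
Learning context-free grammars of size $s$ from a minimally adequate teacher takes time $2^{\Omega(s\log s)}$. For every constant $c$, a learner with unlimited computational power whose conjectures have size at most $2^{s^c}$ needs $2^{\Omega(s\log s)}$ queries.
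\end{theorem}

Theorem~\ref{thm:exact} gives the precise statement. It covers randomised learners, and the counterexamples it uses have length $\poly(s)$. Some restriction on the conjectures is needed for a query bound. If arbitrary languages were allowed, conjecturing the majority vote of the remaining candidates would identify the target in $O(s\log s)$ rounds.

In the PAC model few examples are needed, so any obstacle must be computational. Our second result shows that the same exponent appears there.

\begin{theorem}[Informal]\label{thm:intro-pac}
Under rETH, context-free grammars of size $s$ cannot be PAC-learned by grammars of size $2^{o(s\log s)}$ in time $2^{o(s\log s)}\cdot\poly(\ell,1/\epsilon)$, even with membership queries. Unless $\mathsf{NP}=\mathsf{RP}$, they cannot be so learned by grammars of size $\poly(s,\ell)$ in polynomial time.
\end{theorem}

The precise version, Theorem~\ref{thm:pac}, also lets the hypothesis grow by a factor $(1/\epsilon)^\alpha$ for any $\alpha<1$. Our proof uses a small $\epsilon$, and it does not cover constant error or $\alpha\ge1$. The theorem is therefore incomparable with~\cite{AK95}, which covers arbitrary hypotheses but needs a cryptographic assumption and does not give the exponent.

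Our third result concerns the size $\opt$ of the smallest grammar consistent with a given sample.

\begin{theorem}\label{thm:intro-min}
Under rETH, no polynomial-time algorithm always finds a consistent context-free grammar of size $2^{o(\opt\log\opt)}$. Unless $\mathsf{P}=\mathsf{NP}$, none always finds one of size $\opt^c$, for any constant $c$.
\end{theorem}

The two claims are proved as Theorems~\ref{thm:min} and~\ref{thm:min-np}. The first is sharp: for every $\eta>0$, size $O(2^{\eta\,\opt\log\opt})$ is achievable in polynomial time (Remark~\ref{rem:upper}).

\subsection{Technical Overview}

\paragraph{Overall approach}
A grammar of size $s=O(n/\log n)$ can store an $n$-bit key and evaluate, at that key, any polynomial written in its input. With a constant amount of extra size, it can also accept all inputs that are incorrectly formatted. We use these two facts to build a \emph{reference language} and a family of small grammars, such that a random member of the family agrees with the reference language on any given word except with probability $2^{-n/2}$. A learner making $2^{o(n)}$ queries cannot notice if we answer according to the reference language. We then show, by cutting and pasting parse trees, that the reference language itself needs an enormous grammar.

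\paragraph{The unconditional bound}
The relevant words list $t$ vectors $u_1,\dots,u_t$ and repeat the list $n$ times. The reference language asks whether the vectors sum to zero. A small grammar tests an $n$-bit fingerprint of the sum, one bit in each repetition, and is wrong for very few keys.

An exact grammar could try to exploit the repetitions too, by matching distant parts of the word against each other. However, a parse tree over $nt$ blocks splits into fewer than $2nt$ pieces, each touching at most two blocks. For $t=4n+2$, some two vectors are never touched by the same piece. A grammar with too few nonterminals then lets us change one of these vectors and leave the other alone, which destroys the zero sum.

\paragraph{From 3SAT to grammars}
For the other two results, the key includes a satisfying assignment of a 3-CNF formula $F$. Let $W$ be the span of the low-degree multiples of the clause polynomials of $F$. We hide a bit $\beta$ in two pairs of polynomials $(a,p)$ and $(b,q)$ over $\F_2$, chosen at random subject to
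\[
ab+p+q\in W+\beta .
\]
Evaluating the four polynomials at a satisfying assignment recovers $\beta$. If $F$ is unsatisfiable, every linear functional that vanishes on $W$ but not on $1$ gives a bilinear form of high rank on the products $ab$. It follows that no combinatorial rectangle correlates with $\beta$.

A pushdown automaton can still process one such instance, by pushing its first half and popping against the second. We therefore interleave two instances so that they cross, and ask for the sum of their bits. Every parse tree separates the halves of one instance, which gives the lower bound. On the other hand, an invalid word can be recognised by examining a single instance. So the target can accept all invalid words, and this lets the reduction answer membership queries without knowing an assignment.

\paragraph{Earlier techniques}
Answering according to a language outside the hypothesis class is the certificate method of Hellerstein, Pillaipakkamnatt, Raghavan and Wilkins~\cite{HPRW96}. Angluin and Kharitonov~\cite{AK95} neutralise membership queries by making the target constant on invalid words, which they enforce with digital signatures. We enforce it with invalid computations~\cite{Har67} and fingerprints. Rectangle arguments for grammars are well established (see, e.g.,~\cite{Fil11}), and finding a pair of blocks that are never compared follows Yao and Rivest~\cite{YR78}.

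Our rank lemma is an affine version of the moment-matrix rank gap of Guruswami, Ren and Tang~\cite{GRT26}, which builds on Khot and Saket~\cite{KS14}. We include a short direct proof. Hair and Sahai~\cite{HS26} use a related rank gap to hide a bit from generic-group adversaries. Our rectangle bound is a concrete form of Gowers' mixing argument for quasirandom groups~\cite{Gow08}. Finally, we pass from a samplable gap instance~\cite{ABX08} to rETH-hardness of learning and of fitting a sample in the way that Cavalar, de Rezende, Gray and Santhanam~\cite{CRGS26} do for monotone circuits.

\section{Preliminaries}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. We identify multilinear polynomials over $\F_2$ with functions on $\F_2^n$, and write $P_e$ for the space of those of degree at most $e$.

\subsection{Grammars and Complexity}

The \emph{size} $|G|$ of a context-free grammar $G$ is the sum of $1+|\gamma|$ over its productions $A\to\gamma$. Its language is $L(G)$. Unless stated otherwise, the terminal alphabet is $\bits$. By listing productions with separators, we see that there are at most $(s+4)^{2s}$ grammars of size at most $s$, up to renaming.

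The usual conversion to Chomsky normal form gives a grammar with at most $|G|+2$ nonterminals that generates the nonempty words of $L(G)$. Only binarisation and the two terminals add nonterminals. We view a parse tree in this form as a binary tree labelled by nonterminals, with one leaf for each position of the word. Each node \emph{spans} an interval of positions.

The hypothesis rETH says that, for some $\epsilon_0>0$, no bounded-error randomised algorithm decides 3SAT on $n$ variables in time $O(2^{\epsilon_0n})$.

\subsection{Learning Models}

In both models the learner is given $s$, and the target is a language $L=L(G)$ with $|G|\le s$. A \emph{membership query} asks whether a word is in $L$. An \emph{equivalence query} is a grammar $H$. Its answer is ``yes'' if $L(H)=L$, and otherwise a word on which the two languages disagree. An \emph{exact learner} uses both kinds of query and finishes when it hears ``yes''.

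For a distribution $\D$ on words, let $\err_{L,\D}(H)$ be the probability under $\D$ that $L(H)$ and $L$ disagree.

\begin{definition}\label{def:pac}
A \emph{$(T,c,\alpha)$-PAC-learner} receives $s$, $\ell$ and $\epsilon$. It may make membership queries, and it may draw labelled examples from an arbitrary unknown distribution $\D$ on words of length at most $\ell$. It runs in time $T(s)(\ell/\epsilon)^c$. With probability at least $2/3$, it outputs a grammar $H$ with
\[
|H|\le T(s)\,\ell^c\,\epsilon^{-\alpha}\qquad\text{and}\qquad \err_{L,\D}(H)\le\epsilon .
\]
\end{definition}

Drawing $O((s\log s)/\epsilon)$ examples and searching for a consistent grammar of size at most $s$ gives a $(2^{O(s\log s)},O(1),0)$-PAC-learner.

A \emph{sample} is a list of words labelled positive or negative, with no word receiving both labels. Its size is the sum of $|w|+1$ over its words $w$. A grammar is \emph{consistent} with it if it generates all the positive words and none of the negative ones.

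\subsection{Fingerprints}

\begin{lemma}\label{lem:hash}
Fix an integer $c\ge1$. For even $n\ge2c$, let $U_{n,c}=\F_2^m$, where $m=n\binom{n/2}{c}$. There is a polynomial-time computable linear map $u\mapsto h_u=(h_{u,1},\dots,h_{u,n})$ from $U_{n,c}$ to $P_c^{\,n}$ such that, for every $u\ne0$,
\[
\Pr_{x\in\F_2^n}[h_u(x)=0]\le2^{-n/2}.
\]
\end{lemma}

\begin{proof}
Identify $\F_2^n$ with the field $\F_{2^n}$, which can be constructed in polynomial time~\cite{Sho90}. Read $u$ as a list of field elements $u_e$, indexed by the integers $e<2^{n/2}$ with exactly $c$ ones in binary. Put $h_u(x)=\sum_eu_ex^e$. Each $x^e$ is a product of $c$ maps $x\mapsto x^{2^i}$, and these are $\F_2$-linear. So the coordinates of $h_u$ have degree at most $c$ and can be expanded in polynomial time. If $u\neq0$, then $h_u$ is a nonzero univariate polynomial of degree below $2^{n/2}$, which bounds its number of roots.
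\end{proof}

\section{Building Small Grammars}

This section gives the two tools used to construct all our targets. Alphabets have constant size throughout.

\subsection{Storing a Key}

We give names to the variables $x_0,\dots,x_{n-1}$, using three reserved letters. Let $n\ge4$ and $k=\lfloor(\log n)/2\rfloor$. For $0\le l<k$, the \emph{name} of $x_{jk+l}$ is $\mathtt{J}^j\mathtt{L}^l\mathtt{E}$. The \emph{code} of a polynomial lists its monomials in a fixed order. Each monomial is a sequence of names followed by a plus sign, and the code ends with a semicolon.

For $x\in\F_2^n$, an \emph{$x$-automaton} is a finite automaton that reads each name as a single symbol, namely the value of that variable in $x$. It evaluates coded polynomials with two bits of memory, one for the current product and one for the current sum.

\begin{lemma}\label{lem:key}
The language of an $x$-automaton with $q$ states has a grammar of size $O(q+n/\log n)$.
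\end{lemma}

\begin{proof}
Split $x$ into segments $\sigma_0,\sigma_1,\dots$ of $k$ bits, the last possibly shorter. Fix $b\in\bits$. Take a nonterminal $A_j$ for each segment, and a nonterminal $Z_\sigma$ for each nonempty string $\sigma$ of at most $k$ bits. Whenever the nonterminals involved exist, include the productions
\[
A_j\to\mathtt{J}A_{j+1},\qquad A_j\to Z_{\sigma_j},\qquad Z_{0\sigma}\to\mathtt{L}Z_\sigma,\qquad Z_{1\sigma}\to\mathtt{L}Z_\sigma,\qquad Z_{b\sigma}\to\mathtt{E}.
\]
Then $A_0$ generates exactly the names of the variables with value $b$, and the size is $O(n/k+2^k)=O(n/\log n)$. Substitute these two grammars for the two value symbols in a right-linear grammar for the automaton.
\end{proof}

\subsection{Certified Words}

The next lemma lets a grammar assume that its input is a list of words from any fixed polynomial-time language. We call these words \emph{payloads}.

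\begin{lemma}\label{lem:cert}
Let $A\subseteq\Delta^+$ be in $\mathsf{P}$, and let $\$\notin\Delta$. There is a polynomial-time map $y\mapsto[y]$ from $A$ to $\bits^+$ with the following properties. Call a binary word \emph{well-formed} if it equals $[y_1]\cdots[y_M]$ for some $M\ge0$ and $y_1,\dots,y_M\in A$.
\begin{enumerate}
\item Well-formedness is decidable in polynomial time. The payloads of a well-formed word are unique and can be recovered in polynomial time.
\item For every grammar $G_0$ over $\Delta\cup\{\$\}$, there is a binary grammar of size $|G_0|+O(1)$ that generates every word that is not well-formed, and generates $[y_1]\cdots[y_M]$ if and only if $y_1\$\cdots y_M\$\in L(G_0)$.
\end{enumerate}
The additive constant depends only on $A$.
\end{lemma}

\begin{proof}
Fix a deterministic one-tape Turing machine that decides $A$ in polynomial time and has no moves from its accepting state. Write its accepting computation on $y\in A$ as
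\[
q_0y\,\#\,C_1^R\,\#\,C_2\,\#\,C_3^R\,\#\cdots\#,
\]
where the $C_i$ are the successive configurations and $R$ denotes reversal. This is a word over a finite alphabet $\Gamma\supseteq\Delta$, with $\#\notin\Delta$ and $\$\notin\Gamma$. The words over $\Gamma$ that are not accepting computations form a context-free language~\cite{Har67}, \cite[Section~8.6]{HU79}.

Let $v_y$ be the computation with its leading $q_0$ deleted, and let $V=\{v_y:y\in A\}$. Context-free languages are closed under quotient by a letter, so $\Gamma^*\setminus V$ is context-free. Let $\phi$ be an injective fixed-length binary code for $\Gamma\cup\{\$\}$, and put $[y]=\phi(v_y\$)$. For the first item, decode the word, split it at the letters $\$$, read each payload up to the first $\#$, and rerun the machine.

A word over $\Gamma\cup\{\$\}$ lies outside $(V\$)^*$ exactly when it ends in a letter of $\Gamma$, or one of its $\$$-terminated segments lies in $(\Gamma^*\setminus V)\$$. This is a context-free condition. The binary words outside the image of $\phi$ form a regular language. Hence one fixed grammar generates exactly the words that are not well-formed.

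Now replace each terminal $a\in\Delta$ of $G_0$ by a nonterminal generating $\phi(a)$, and replace $\$$ by a nonterminal generating $\phi(\#\Gamma^*\$)$. The result generates a well-formed word exactly when its list of payloads is in $L(G_0)$. Take its union with the fixed grammar.
\end{proof}

Our payloads consist of several fields. We write different fields over disjoint alphabets, or separate them by distinct markers, so that a finite control always knows which field it is reading.

\section{An Unconditional Lower Bound for Exact Learning}

We now prove Theorem~\ref{thm:intro-exact}, in the following form.

\begin{theorem}\label{thm:exact}
There is a constant $\delta>0$ such that the following holds for every integer $c\ge1$ and all large enough $s$. Consider any randomised exact learner whose conjectures have size at most $2^{s^c}$. There are a target of size at most $s$ and a teacher for it such that, with probability at least $1-2^{-\delta s\log s}$, the first $2^{\delta s\log s}$ queries produce no answer ``yes'' to an equivalence query, and only counterexamples of length $s^{O(1)}$.
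\end{theorem}

The time bound in Theorem~\ref{thm:intro-exact} follows by taking $c=2$, since a learner that writes down a larger conjecture has already spent time $2^{s^2}$.

\subsection{The Repeated-Sum Language}

Fix $c$. For even $n\ge2c+4$, put
\[
t=4n+2,\qquad M=nt,\qquad U=U_{n,c+2}.
\]
For $i\in[n]$, $j\in[t]$ and $u\in U$, the payload $y_n(i,j,u)$ has the following fields:
\begin{itemize}
\item the number $n$ in binary;
\item the \emph{serial number} $p=(i-1)t+j$ in unary;
\item three flags, recording whether $p=1$, whether $p=M$, and whether $j=t$;
\item the bits of $u$, which we call the \emph{data};
\item the code of the polynomial $h_{u,i}$ from Lemma~\ref{lem:hash}.
\end{itemize}
A payload has length at least $n$, so the set of all payloads, over all $n$, is in $\mathsf{P}$. Apply Lemma~\ref{lem:cert} to this set. For $\mathbf u=(u_1,\dots,u_t)\in U^t$, define the \emph{canonical word}
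\[
w(\mathbf u)=\prod_{i=1}^n\prod_{j=1}^t\,[y_n(i,j,u_j)].
\]
It has length $n^{O(1)}$ and determines $\mathbf u$. The blocks with a given $i$ form a \emph{round}, and those with a given $j$ form a \emph{column}. Writing $\Sigma\mathbf u=u_1+\dots+u_t$, we define
\begin{align*}
L_*&=\bits^*\setminus\{w(\mathbf u):\Sigma\mathbf u\ne0\},\\
L_x&=\bits^*\setminus\{w(\mathbf u):h_{\Sigma\mathbf u}(x)\ne0\}\qquad(x\in\F_2^n).
\end{align*}
Here $L_*$ is the reference language and the $L_x$ are the targets. By Lemma~\ref{lem:hash}, every word $w$ satisfies
\begin{equation}\label{eq:close}
\Pr_x[L_x\text{ and }L_*\text{ disagree on }w]\le2^{-n/2}.
\end{equation}

\begin{lemma}\label{lem:target}
Each $L_x$ has a grammar of size at most $Cn/\log n+O(1)$, where $C$ does not depend on $c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cert}, it is enough to treat lists of payloads. We take the union of the languages of four machines.
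\begin{enumerate}
\item[(a)] A finite automaton with $O(\log n)$ states accepts if the list is empty, if some payload names a different $n$, if the first payload is not flagged $p=1$, or if the last is not flagged $p=M$.
\item[(b)] A pushdown automaton accepts if two consecutive payloads have serial numbers $p$ and $p'\ne p+1$.
\item[(c)] A pushdown automaton accepts if the data of two consecutive rounds differ in some position. It recognises the ends of rounds from the flags $j=t$. From the start of a guessed round, it pushes one symbol for each data bit up to a guessed position, and remembers the bit there. It then skips to the next round, and pops one symbol for each data bit to find the same position.
\item[(d)] An $x$-automaton with $O(1)$ states adds the values of the coded polynomials in each round, and accepts if every sum is zero.
\end{enumerate}
The machines in (b) and (c) do not depend on $n$, so they have grammars of constant size. Lemma~\ref{lem:key} then gives the size bound.

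If neither (a) nor (b) accepts, the list has the right $n$ and serial numbers $1,\dots,M$. If (c) does not accept either, all rounds carry the same data. Thus (a)--(c) together accept exactly the lists that are not canonical. On the list for $\mathbf u$, the sum in round $i$ is $\sum_jh_{u_j,i}(x)=h_{\Sigma\mathbf u,i}(x)$. So (d) accepts it exactly when $h_{\Sigma\mathbf u}(x)=0$.
\end{proof}

\subsection{The Lower Bound for the Reference Language}

\begin{lemma}\label{lem:skeleton}
Let $\ell$ bound the length of the canonical words. If a grammar in Chomsky normal form with $\nu$ nonterminals agrees with $L_*$ on all canonical words, then $(\nu\ell^2)^{4M}\ge|U|$.
\end{lemma}

\begin{proof}
Fix a parse tree of $w(\mathbf u)$ for each of the $|U|^{t-1}$ tuples with $\Sigma\mathbf u=0$.

\emph{Pieces.} Mark the first position of each of the $M$ blocks. Call a node \emph{branching} if both of its children span a marked position. There are $M-1$ branching nodes. Call the root and the children of the branching nodes \emph{tops}, so there are $2M-1$ tops. From a top, walk down towards the marked positions until reaching a branching node or a marked leaf. The walk is unique and may be empty. Call its endpoint the \emph{bottom} of that top.

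If the bottom is a marked leaf, the \emph{piece} of the top is its whole subtree. Otherwise, the piece is the part of its subtree that is not strictly below the bottom. In that case it is a derivation $A\Rightarrow^*\gamma B\gamma'$, where $A$ and $B$ label the top and the bottom, and $\gamma,\gamma'$ are terminal words. The tree consists of the pieces, joined by the productions at the branching nodes. Each position belongs to exactly one piece.

Each piece meets at most two blocks. If its bottom is a marked leaf, its positions form an interval with one marked position. Otherwise they form two intervals with no marked position, and each of these lies within one block.

\emph{Skeletons.} The \emph{skeleton} of the tree records, for each piece, the labels and spans of its top and its bottom. There are at most $(\nu\ell^2)^{4M}$ skeletons. A skeleton determines the positions of each piece. It also determines the block boundaries, because the marked leaves are the bottoms that span one position. If two trees have the same skeleton, replacing any pieces of the first by the corresponding pieces of the second gives a valid parse tree.

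\emph{Exchange.} Suppose that $(\nu\ell^2)^{4M}<|U|$. Then more than $|U|^{t-2}$ of our tuples share one skeleton. Since
\[
2M-1<8n^2+6n+1=\binom t2,
\]
there are columns $j\ne j'$ such that no piece of this skeleton meets both. Among the tuples sharing the skeleton, two distinct ones, $\mathbf u$ and $\mathbf u'$, agree outside $\{j,j'\}$. Both sum to zero, so $u_j\ne u_j'$.

In the tree for $\mathbf u$, replace every piece that meets column $j$ by the corresponding piece for $\mathbf u'$. The new word agrees with $w(\mathbf u')$ on column $j$, and with $w(\mathbf u)$ on column $j'$. On every other column the two words were already equal. So the grammar generates $w(\mathbf u'')$, where $\mathbf u''$ is $\mathbf u$ with $u_j$ replaced by $u_j'$. But $\Sigma\mathbf u''=u_j+u_j'\ne0$, a contradiction.
\end{proof}

\subsection{The Adversary}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
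Let $n$ be the largest even integer with $2Cn/\log n\le s$. Then $n=\Theta(s\log s)$, and for large $s$ every $L_x$ has a grammar of size at most $s$.

We have $\log|U|=\Theta(n^{c+3})$, $M=\Theta(n^2)$ and $\ell=n^{O(1)}$. By Lemma~\ref{lem:skeleton}, a grammar that agrees with $L_*$ on all canonical words has size $2^{\Omega(n^{c+1})}$, which exceeds $2^{s^c}$. So for every permitted conjecture $H$, we can fix a canonical word $w_H$ on which $L(H)$ and $L_*$ disagree. The teacher for $L_x$ answers $H$ with $w_H$ whenever this is a valid counterexample, and otherwise gives any correct answer.

Fix the learner's random bits. Consider the \emph{ideal run} of at most $2^{n/4}$ queries, in which membership queries are answered according to $L_*$ and each conjecture $H$ is answered with $w_H$. This run does not depend on $x$, and it involves at most $2^{n/4}$ words. By~\eqref{eq:close}, for all but a $2^{-n/4}$ fraction of keys $x$, the languages $L_x$ and $L_*$ agree on all these words. For those keys the real run coincides with the ideal run.

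By averaging, some fixed $x$ has this property with probability at least $1-2^{-n/4}$ over the learner's random bits. In the ideal run no conjecture is accepted, and every counterexample has length $n^{O(1)}$. Choose $\delta$ so that $\delta s\log s\le n/4$.
\end{proof}

\begin{remark}\label{rem:nonterminals}
The bound is also tight in terms of the number $k$ of nonterminals in Chomsky normal form. There are $2^{O(k^3)}$ such grammars. Index the variables by triples of positive integers up to $\lceil n^{1/3}\rceil$, and name $x_{ijl}$ by $\mathtt J^i\mathtt L^j\mathtt J^l\mathtt E$. In Lemma~\ref{lem:key}, use the productions $A_i\to\mathtt JA_{i+1}$, and $A_i\to B_jC_l$ whenever $x_{ijl}=b$, where $B_j$ generates $\mathtt L^j$ and $C_l$ generates $\mathtt J^l\mathtt E$. The rest of the target has size $O(\log n)$. So the target has a normal form with $O(n^{1/3})$ nonterminals, and the same proof shows that $2^{\Omega(k^3)}$ queries are needed.
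\end{remark}

\section{The Gap Language of a Formula}

Let $F$ be a 3-CNF formula on $n$ variables, viewed as a set of clauses. By adding unused variables, we may assume that $n$ is even and large. We construct a reference language that small grammars approximate if $F$ is satisfiable, and that even very large grammars fail to approximate otherwise. The construction has two integer parameters $d,r\in[n]$.

\subsection{Hiding a Bit}

For a clause $C$, let $g_C\in P_3$ be the indicator function of the assignments that falsify it. Define
\[
W=\operatorname{span}\{g_Cf: C\in F,\ f\in P_{6d-3}\}\subseteq P_{6d},
\]
and let $W^\perp$ be the space of linear functionals on $P_{6d}$ that vanish on $W$. Every polynomial in $W$ vanishes at every satisfying assignment. In particular, if $1\in W$ then $F$ is unsatisfiable.

\begin{lemma}[cf.~\cite{GRT26}]\label{lem:rank}
Suppose that $F$ is unsatisfiable, $Y\in W^\perp$ and $Y(1)=1$. Then the bilinear form $(a,b)\mapsto Y(ab)$ on $P_{3d}$ has rank at least $3^d$.
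\end{lemma}

\begin{proof}
Call a conjunction $\tau$ of literals \emph{live} if $Y(\tau)=1$. Let $\tau$ be live, with at most $3d-3$ literals. For a set $S$ of at most three variables and an assignment $\sigma$ to $S$, put $\tau_\sigma=\tau\cdot\mathbf 1[x_S=\sigma]$. For fixed $S$ these conjunctions sum to $\tau$, so an odd number of them are live.

Suppose that for every $S$ exactly one is live, and let $\sigma_S$ be its assignment. For $i\in S$, summing over the assignments with $\sigma(i)=b$ shows that $\tau\cdot\mathbf 1[x_i=b]$ is live exactly when $b=\sigma_S(i)$. Hence all the $\sigma_S$ are restrictions of a single assignment. That assignment falsifies some clause $C$. If $S$ is the set of variables of $C$, then $\tau g_C=\tau_{\sigma_S}$ is live. This is impossible, because $\tau g_C\in W$.

So $\tau$ has three live extensions, each with at most three more literals, whose pairwise products are zero. Start from $\tau=1$ and repeat this $d$ times. We obtain $3^d$ live conjunctions in $P_{3d}$ whose pairwise products are zero. On these conjunctions, the matrix of the form is the identity.
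\end{proof}

Let $X=P_{3d}^{\,r}\times P_{6d}$. For $u=(a,p)$ and $v=(b,q)$ in $X$, put
\[
u\circ v=\sum_{l=1}^ra_lb_l+p+q .
\]
Assume that $1\notin W$. We say that $(u,v)$ has \emph{label} $\beta\in\F_2$ if $u\circ v\in W+\beta$. A pair has at most one label, and may have none. Let $\mu_\beta$ be the uniform distribution on pairs with label $\beta$. To sample from it, choose $a,b,p$ and an element of $W$ uniformly, and solve for $q$.

\begin{lemma}\label{lem:disc}
Suppose that $F$ is unsatisfiable and $1\notin W$. Put $\rho=r3^d$. Then for all $A,B\subseteq X$,
\[
|\mu_0(A\times B)-\mu_1(A\times B)|\le2\cdot2^{-\rho/2}.
\]
\end{lemma}

\begin{proof}
All expectations and $2$-norms below use the uniform probability measure. A $1/|W^\perp|$ fraction of all pairs have label $\beta$, so the density of $\mu_\beta$ is $\sum_{Y\in W^\perp}(-1)^{Y(u\circ v)+\beta Y(1)}$. Define
\[
f_Y(a)=\E_p\big[\mathbf 1_A(a,p)(-1)^{Y(p)}\big],\qquad g_Y(b)=\E_q\big[\mathbf 1_B(b,q)(-1)^{Y(q)}\big].
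\]
Then
\[
\mu_0(A\times B)-\mu_1(A\times B)=2\sum_{\substack{Y\in W^\perp\\Y(1)=1}}\E_{a,b}\Big[f_Y(a)\,g_Y(b)\,(-1)^{\sum_lY(a_lb_l)}\Big].
\]
By Lemma~\ref{lem:rank}, each form $\sum_lY(a_lb_l)$ in this sum has some rank $\rho'\ge\rho$. After changing bases on both sides, it is the inner product of the first $\rho'$ coordinates. Averaging $f_Y$ and $g_Y$ over the other coordinates does not increase their norms, and the Hadamard matrix of order $2^{\rho'}$ has operator norm $2^{\rho'/2}$. So the term for $Y$ has absolute value at most $2^{-\rho/2}\|f_Y\|_2\|g_Y\|_2$.

Parseval's identity gives $\sum_Y\|f_Y\|_2^2\le\E[\mathbf 1_A]\le1$, and likewise for the $g_Y$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Crossing Pairs}

We regard a tuple $\mathbf z=(z_1,z_2,z_3,z_4)$ as two pairs, $(z_1,z_3)$ and $(z_2,z_4)$. Call a set $R\subseteq X^4$ \emph{split} if one of the two pairs has the following property: whenever the other pair is fixed, the values of this pair that give a member of $R$ form a rectangle $A\times B$. The next lemma holds for any finite set $X$.

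\begin{lemma}\label{lem:cover}
Let $B_1,\dots,B_4:X\to\bits^+$ be maps such that every word $B_1(z_1)B_2(z_2)B_3(z_3)B_4(z_4)$ has length at most $\ell$. For any grammar $H$, the set of tuples whose word lies in $L(H)$ is a union of at most $3(|H|+2)\ell^2$ split sets.
\end{lemma}

\begin{proof}
Put $H$ in Chomsky normal form, with start symbol $S$. In a parse tree of such a word, mark the first position of each block, and take a lowest node that spans at least two marks. Each of its children spans at most one mark. So the node spans exactly two, those of blocks $i$ and $i+1$ for some $i\le3$. Its span consists of the last $e$ letters of block $i-1$, all of block $i$, and the first $e'$ letters of block $i+1$. Here $0\le e<\ell$ and $1\le e'\le\ell$, and $e=0$ if $i=1$.

For each $i,e,e'$ and each nonterminal $A$, let $R$ be the set of tuples whose word factors as $\gamma_1\gamma\gamma_2$, where $\gamma$ is positioned as above and
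\[
S\Rightarrow^*\gamma_1A\gamma_2,\qquad A\Rightarrow^*\gamma .
\]
The union of these sets is exactly the set of tuples whose word lies in $L(H)$. Fix the pair that does not contain $z_i$, which fixes the neighbours of block $i$. Then the second condition depends only on $z_i$, and the first only on the partner of $z_i$. So $R$ is split.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{thm:gap}
There is an absolute constant $K$ such that the following holds with $\ell=n^{Kd}$. Given $F$, $d$ and $r$, we can in time $\poly(\ell)$ either conclude that $F$ is unsatisfiable, or specify a language $L_F\subseteq\bits^*$ and a distribution $\D$ on words of length at most $\ell$ with these properties:
\begin{enumerate}
\item We can sample from $\D$ in time $\poly(\ell)$, and decide whether $w\in L_F$ in time $\poly(\ell,|w|)$.
\item If $F$ is satisfiable, there are grammars $G_\kappa$, for $\kappa\in\F_2^n$, of size $O(4^r+n/\log n)$, each of which agrees with $L_F$ on the support of $\D$. On any given word, at most a $2^{-n/2}$ fraction of them disagree with $L_F$.
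\item If $F$ is unsatisfiable, every grammar $H$ satisfies
\[
\err_{L_F,\D}(H)\ge\frac1{12(|H|+2)\ell^2}-2^{-r3^d/2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The space $P_{6d}$ has dimension $n^{O(d)}$, so we can test whether $1\in W$ by Gaussian elimination. If so, $F$ is unsatisfiable. Assume from now on that $1\notin W$.

\paragraph{The payloads.}
Let $\langle F\rangle\in U_{n,3}$ be the characteristic vector of the clause set of $F$, padded with zeros. It fits because there are $O(n^3)$ possible clauses, while $U_{n,3}$ has dimension $\Theta(n^4)$. Codes of polynomials now refer to $3n$ variables $(x,\kappa,\kappa')$. The \emph{fingerprint polynomials} of $F$ are $h_{\langle F\rangle,j}(\kappa)+\kappa'_j$ for $j\in[n]$.

Let $Y_1,\dots,Y_k$ be a basis of $\{Y\in W^\perp:Y(1)=0\}$, computed by a fixed algorithm. A pair $(u,v)$ has a label if and only if $Y_j(u\circ v)=0$ for all $j$. Identify $v$ with its vector of coefficients. For fixed $u$, the map $v\mapsto Y_j(u\circ v)$ is affine, so there is a vector $\lambda_j(u)$ with
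\[
Y_j(u\circ v)=\langle\lambda_j(u),(v,1)\rangle .
\]
For $i\in[4]$ and $z=(a,p)\in X$, the payload $y(F,d,r,i,z)$ has the following fields:
\begin{itemize}
\item a \emph{header} giving $n,d,r,i$ in binary;
\item $n^d$ letters of padding, and the vector $\langle F\rangle$;
\item the codes of the fingerprint polynomials of $F$;
\item the codes of $a_1,\dots,a_r$, and in a separate field the code of $p$;
\item a \emph{check field}. For $i\in\{1,2\}$, this is the list $\lambda_1(z),\dots,\lambda_k(z)$, separated by commas. For $i\in\{3,4\}$, it is the reversal of the list of $k$ copies of $(z,1)$.
\end{itemize}
The set of all such payloads, over all formulas and parameters, is in $\mathsf{P}$. Indeed, after checking the padding, we can read $F$ and $z$ and recompute the other fields. Apply Lemma~\ref{lem:cert} to this one set, and define
\[
w(\mathbf z)=\prod_{i=1}^4\,[y(F,d,r,i,z_i)].
\]
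These words have length at most $n^{Kd}$ for an absolute constant $K$.

\paragraph{The language and the distribution.}
For $\beta\in\F_2$, let $\D_\beta$ be the following distribution. Choose $\beta'\in\F_2$ uniformly, and then draw $(z_1,z_3)$ from $\mu_{\beta'}$ and $(z_2,z_4)$ from $\mu_{\beta+\beta'}$ independently. We identify $\mathbf z$ with $w(\mathbf z)$, and put
\[
\D=\tfrac12(\D_0+\D_1),\qquad L_F=\bits^*\setminus\operatorname{supp}(\D_0).
\]
Thus $L_F$ omits exactly the words $w(\mathbf z)$ in which both pairs have labels and the labels are equal. The first property follows from Lemma~\ref{lem:cert} and linear algebra.

\paragraph{The satisfiable case.}
Let $x^*$ satisfy $F$. For $\kappa\in\F_2^n$, use the key $\xi=(x^*,\kappa,h_{\langle F\rangle}(\kappa))$. We obtain $G_\kappa$ by applying Lemma~\ref{lem:cert} to the union of the languages of four machines.
\begin{enumerate}
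\item[(a)] A finite automaton with $O(\log n)$ states accepts unless there are exactly four payloads, with headers $(n,d,r,1),\dots,(n,d,r,4)$ in this order.
\item[(b)] A $\xi$-automaton with $O(1)$ states accepts if some fingerprint polynomial has value $1$.
\item[(c)] A fixed pushdown automaton guesses $i\in\{1,2\}$, pushes the check field of payload $i$, and pops it against the check field of payload $i+2$. It accepts if one of the resulting inner products is $1$.
\item[(d)] A $\xi$-automaton with $O(4^r)$ states accepts if $(z_1\circ z_3)(x^*)+(z_2\circ z_4)(x^*)=1$. It keeps the $2r$ values $a_l(x^*)$ from the first two payloads in a queue, and multiplies them by the corresponding values from the last two. It adds these products and the four values $p(x^*)$ into one bit.
\end{enumerate}
By Lemma~\ref{lem:key}, $|G_\kappa|=O(4^r+n/\log n)$.

Consider any binary word. If it is not well-formed, or (a) accepts its payloads, then it lies in both $L_F$ and $L(G_\kappa)$.

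Suppose next that the headers are right, but some payload contains a formula $F'\ne F$. Then the word is in $L_F$. The fingerprint polynomials of that payload evaluate to $h_{\langle F'\rangle+\langle F\rangle}(\kappa)$. By Lemma~\ref{lem:hash}, (b) accepts for all but a $2^{-n/2}$ fraction of the $\kappa$.

The remaining words are the $w(\mathbf z)$, and neither (a) nor (b) accepts them. Machine (c) accepts exactly when some pair has no label, in which case the word is in $L_F$. If both pairs have labels, evaluation at $x^*$ returns these labels, so (d) accepts exactly when they differ. Hence every $G_\kappa$ agrees with $L_F$ on every $w(\mathbf z)$. This proves the second property.

\paragraph{The unsatisfiable case.}
Put $\rho=r3^d$. Either pair on its own has the same distribution under $\D_0$ as under $\D_1$. Once it is fixed, the other pair follows $\mu_0$ under one of these distributions and $\mu_1$ under the other. So Lemma~\ref{lem:disc} gives $|\D_0(R)-\D_1(R)|\le2\cdot2^{-\rho/2}$ for every split set $R$.

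If $\D_1(L(H))<1/2$, the error of $H$ exceeds $1/4$ and we are done. Otherwise, Lemma~\ref{lem:cover} gives a split set $R$, all of whose words lie in $L(H)$, with $\D_1(R)\ge1/(6(|H|+2)\ell^2)$. Therefore
\[
\err_{L_F,\D}(H)\ge\frac{\D_0(R)}2\ge\frac1{12(|H|+2)\ell^2}-2^{-\rho/2}.\qedhere
\]
\end{proof}

\section{Learning Lower Bounds Under rETH}

We apply Theorem~\ref{thm:gap} with two choices of parameters. In both, $s$ denotes the size bound in the satisfiable case.
\begin{enumerate}
\item \emph{Tight regime.} Take $r=1$ and $d=\lceil\log_3n\rceil$. Then $s=O(n/\log n)$, $\ell=n^{O(\log n)}$ and $2^{-r3^d/2}\le2^{-n/2}$.
\item \emph{Polynomial regime.} Take $r=\lceil\log n\rceil$ and $d$ constant. Then $s=O(n^2)$, $\ell=n^{Kd}$ and $2^{-r3^d/2}\le n^{-3^d/2}$.
\end{enumerate}
If the construction already concludes that $F$ is unsatisfiable, the reductions below stop and say so.

\subsection{From the Gap Language to PAC-Learning}

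\begin{theorem}\label{thm:pac}
Fix $c\ge1$ and $0\le\alpha<1$.
\begin{enumerate}
\item Under rETH, there is $\delta>0$ such that no $(T,c,\alpha)$-PAC-learner has $T(s)=O(2^{\delta s\log s})$.
\item Unless $\mathsf{NP}=\mathsf{RP}$, no $(T,c,\alpha)$-PAC-learner has $T(s)=\poly(s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that we have such a learner. We may take $c$ to be an integer and $T\ge1$ to be easily computable. Given $F$, apply Theorem~\ref{thm:gap}, and put
\[
\epsilon=\big(180\,T(s)\,\ell^{c+2}\big)^{-\lceil1/(1-\alpha)\rceil},\qquad S=T(s)\,\ell^c\epsilon^{-\alpha},\qquad \tau=T(s)(\ell/\epsilon)^c .
\]
We will choose the parameters so that
\begin{equation}\label{eq:params}
\tau\cdot2^{-n/2}=o(1)\qquad\text{and}\qquad2^{-r3^d/2}\le\epsilon .
\end{equation}
Run the learner for $\tau$ steps. Draw its examples from $\D$, and use $L_F$ to label them and to answer membership queries. Reject unless it outputs a grammar $H$ of size at most $S$. If it does, test $H$ on $O(1/\epsilon)$ fresh examples, and accept if the observed error is at most $2\epsilon$. By the Chernoff bound, this test distinguishes error at most $\epsilon$ from error at least $4\epsilon$ with probability $0.99$. The whole procedure takes time $\poly(T(s),\ell)$.

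Suppose that $F$ is satisfiable, and compare the simulation with a real run on the target $G_\kappa$, for a random $\kappa$. The examples have the same distribution in both. The simulation does not depend on $\kappa$ and makes at most $\tau$ queries, so the two runs can be coupled to differ with probability at most $\tau2^{-n/2}$. Hence we accept with probability at least $2/3-0.01-o(1)$.

Suppose that $F$ is unsatisfiable. Since $S+2\le3S$, every $H$ of size at most $S$ has error at least
\[
\frac{\epsilon^\alpha}{36\,T(s)\,\ell^{c+2}}-\epsilon\ge5\epsilon-\epsilon=4\epsilon .
\]
So we accept with probability at most $0.01$. A constant number of repetitions therefore decides 3SAT with bounded error.

For the first item, use the tight regime. Then $s\log s=O(n)$ and $\ell=2^{o(n)}$. So $1/\epsilon$, $\tau$ and the total time are all $2^{O(\delta n)}$, where the implied constant depends only on $c$ and $\alpha$. For small enough $\delta$, condition~\eqref{eq:params} holds and the algorithm contradicts rETH.

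For the second item, use the polynomial regime. Then $1/\epsilon=n^{O(d)}$, where the implied constant does not depend on $d$. Since $3^d/2$ eventually exceeds any linear function of $d$, condition~\eqref{eq:params} holds for a large enough constant $d$. The algorithm runs in polynomial time, so $\mathsf{NP}\subseteq\mathsf{BPP}$, which implies $\mathsf{NP}=\mathsf{RP}$.
\end{proof}

\subsection{From the Gap Language to the Smallest Consistent Grammar}

\begin{theorem}\label{thm:min}
Assume rETH. For every $c\ge1$ there is $\delta>0$ such that no randomised algorithm, given $s$ and a sample of size $N$, distinguishes $\opt\le s$ from $\opt>2^{\delta s\log s}$ in time $O(N^c)$.
\end{theorem}

\begin{proof}
Use the tight regime. Let $0<\gamma<1/2$ be a constant, and put $S=\lceil2^{\gamma n}\rceil$ and $\theta=1/(20S\ell^2)$. Form a sample by drawing
\[
m=\big\lceil(2S\ln(S+4)+3)/\theta\big\rceil
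\]
words from $\D$ and labelling them according to $L_F$.

If $F$ is satisfiable, every $G_\kappa$ is consistent with the sample, so $\opt\le s$. If $F$ is unsatisfiable and $n$ is large, every grammar of size at most $S$ has error at least $\theta$. The probability that one of them is consistent is then at most
\[
(S+4)^{2S}e^{-\theta m}\le e^{-3}.
\]
Since $s\log s=O(n)$, we have $S\ge2^{\delta s\log s}$ for some $\delta>0$ depending on $\gamma$.

The sample has size $2^{2\gamma n+o(n)}$ and is produced within the same time bound. An algorithm as in the statement would thus decide 3SAT in time $2^{2c\gamma n+o(n)}$. For small $\gamma$, this contradicts rETH.
\end{proof}

An algorithm that always finds a consistent grammar of size $2^{o(\opt\log\opt)}$ would distinguish the two cases for all large $s$, and bounded $s$ can be handled by enumeration. This proves the first claim of Theorem~\ref{thm:intro-min}. The second needs a deterministic reduction, which we give in Appendix~\ref{app:np}.

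\begin{remark}\label{rem:upper}
Fix $\eta>0$. Given a sample of size $N$, try all grammars of every size $s$ with $2^{\eta s\log s}\le N$. This takes polynomial time. If one of them is consistent, we find an optimal grammar. Otherwise, the grammar that lists the positive words has size at most $N<2^{\eta\,\opt\log\opt}$. So the gap in Theorem~\ref{thm:intro-min} cannot be improved.
\end{remark}

\appendix

\section{A Deterministic Reduction for Polynomial Gaps}\label{app:np}

We combine Lemma~\ref{lem:cover} with a product of colouring instances, a device used for other hypothesis classes in~\cite{ABFKP08,CLN14}. We need two facts about the chromatic number $\chi$ of an $n$-vertex graph.
\begin{itemize}
\item Unless $\mathsf P=\mathsf{NP}$, for no constant $0<\eta<1/2$ can a polynomial-time algorithm distinguish $\chi\le n^\eta$ from $\chi\ge n^{1-\eta}$~\cite{Zuc07}.
\item The fractional chromatic number is at least $\chi/(1+\ln n)$~\cite{Lov75}. By linear programming duality, some distribution $\pi$ on the vertices gives every independent set probability at most $(1+\ln n)/\chi$.
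\end{itemize}

\begin{theorem}\label{thm:min-np}
Unless $\mathsf P=\mathsf{NP}$, for no constant $c$ does a polynomial-time algorithm always find a consistent grammar of size at most $\opt^c$.
\end{theorem}

\begin{proof}
Fix an integer $r>3c+4$, and let a graph on $[n]$ be given. Put $X=[n]^r$, and encode $z\in X$ as $B(z)=0^{z(1)}1\cdots0^{z(r)}1$. The sample uses words $B(z_1)B(z_2)B(z_3)B(z_4)$, which have length at most $\ell=O(n)$. Such a word is positive if $(z_1,z_2)=(z_3,z_4)$. It is negative if some coordinate of $(z_1,z_2)$ is adjacent to the corresponding coordinate of $(z_3,z_4)$. Other words are left out. The sample can be written down in polynomial time.

For an upper bound on $\opt$, fix a colouring with $\chi$ colours. A finite automaton can identify each vertex by counting zeros, store the colours of the first $2r$ vertices, and compare them with the colours of the last $2r$. This automaton is consistent with the sample, so $\opt=O(n\chi^{2r})$.

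For a lower bound, let $H$ be consistent, and let $R$ be one of the split sets from Lemma~\ref{lem:cover}. Fix the other pair to any value, so that the splitting pair ranges over a rectangle. Let $I$ be the set of $z$ such that $(z,z)$ lies in this rectangle. For $z,z'\in I$, the pair $(z,z')$ lies in the rectangle too, so its word is not negative. Hence the projection of $I$ to each coordinate is an independent set, and $\pi^r(I)\le((1+\ln n)/\chi)^r$.

Now draw $z_1,z_2$ independently from $\pi^r$. The positive tuple $(z_1,z_2,z_1,z_2)$ always lies in one of the split sets. By the previous paragraph, it lies in any given one with probability at most $((1+\ln n)/\chi)^r$. Therefore
\[
3(\opt+2)\ell^2\ge\Big(\frac{\chi}{1+\ln n}\Big)^r .
\]
If $\chi\le n^{1/r}$, then $\opt=O(n^3)$, and the algorithm returns a grammar of size $O(n^{3c})$. If $\chi\ge n^{1-1/r}$, then $\opt\ge n^{r-4}$ for large $n$. Since $r-4>3c$, the size of the output distinguishes the two cases.
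\end{proof}

\end{document}
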